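\documentclass[preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title{Continuity of the Phase Transition and Exact Critical Exponents in the One-Dimensional Long-Range Ising Spin Glass on the Nishimori Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Okuyama and Ohzeki (2026) proved that the Ising spin glass chain with Gaussian interactions decaying as $r^{-\alpha}$ has a phase transition on the Nishimori line for $1<\alpha<3/2$. They left open the range $3/2\le\alpha\le2$ and the critical exponents.
We prove that for $3/2<\alpha<2$ there is a transition and that it is continuous, with power-law bounds on the magnetization.
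For $7/4\le\alpha<2$ we determine the exponents of the correlation function and of the critical isotherm, $\eta=3-\alpha$ and $\delta=\alpha/(2-\alpha)$, in the following sense: the corresponding upper bounds hold at all scales, with an arbitrarily small loss in the exponent, and these exponents are attained along a sequence of scales.
The value of $\delta$ differs from the mean-field value $2$.
The proof uses no small parameter. It combines a positivity inequality for overlaps, a multiscale form of the Aizenman--Wehr rounding argument, and a finite-size criterion for the absence of order.
\end{abstract}
\maketitle

\section{Introduction}

Very little is known rigorously about the critical point of a spin glass that is not of mean-field type.
The Nishimori line~\cite{Nishimori} is a natural place to begin.
There, gauge symmetry provides correlation identities and a Griffiths inequality~\cite{MNC,Kitatani}, and long-range order has been proved in several finite-dimensional models~\cite{HM,AMMSS,GS}.
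The transition point on this line is believed to be the multicritical point of the phase diagram~\cite{LH}.
Nishimori recently constructed a model with correlated disorder that reduces exactly to the pure Ising model on this line~\cite{Nishimori26}.
For frustrated finite-dimensional models with independent interactions, however, we know of no rigorous determination of a critical exponent at this point, and of no proof that the transition is continuous.

Chains with interactions $J(r)\propto r^{-\alpha}$ are well suited to these questions, because some of their exponents are expected to have simple values outside the mean-field regime.
The ferromagnetic chain has a transition for $1<\alpha<2$~\cite{Dyson}. It is continuous in this range~\cite{ADS} and discontinuous at $\alpha=2$~\cite{ACCN}.
Renormalization group arguments predict $\eta=3-\alpha$~\cite{FMN,Sak}, and hyperscaling then gives $\delta=\alpha/(2-\alpha)$ below the upper critical dimension.

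The closest rigorous results concern long-range percolation.
Berger proved continuity~\cite{Berger}.
Hutchcroft~\cite{H22} and B\"aumler and Berger~\cite{BB} obtained matching upper and lower bounds that give $\eta=3-\alpha$, and Hutchcroft proved $\delta=\alpha/(2-\alpha)$ for $4/3<\alpha<2$~\cite{H25}.
These arguments rely on the geometry of clusters and on inequalities, such as the BK inequality, for which no spin glass analogue is known.

For the spin glass chain on the Nishimori line, Okuyama and Ohzeki~\cite{OO} established a transition for $1<\alpha<3/2$ by comparison with a hierarchical model.
They also observed that reflection positivity is unavailable and that existing methods appear to give no information on critical exponents.
In this paper we analyze the critical point of their model.
Our main tool is the smoothing of phase transitions by quenched disorder~\cite{IW,CCFS,AW}; see Ref.~\cite{DHP} for general quantitative versions.
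We apply it to the interactions of one length scale at a time, and the properties of the Nishimori line make it precise enough to yield exact exponents.

The argument has three steps.
\begin{enumerate}
\item For $1<\alpha<2$, the critical point is finite, and at this point the sum of $L$ consecutive spins is at most of order $L^{\alpha/2}$ under free boundary conditions (Theorem~\ref{th1}).
\item For $3/2<\alpha<2$, no competing ordered state exists at the critical point. This gives continuity and upper bounds on the critical behavior (Theorem~\ref{th2}).
\item For $7/4\le\alpha<2$, any polynomial improvement of these bounds would persist slightly below the critical temperature, which is impossible. This identifies the exponents (Theorem~\ref{th3}).
\end{enumerate}
Section~II defines the model and states the results. Sections~III, IV and~V prove the three theorems in turn, and Section~VI describes the limits of the method.

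\section{Model and results}

Let $1<\alpha<2$. As in Ref.~\cite{OO}, the Hamiltonian is
\begin{equation}
H=-\sum_{i<j}J_{ij}\sigma_i\sigma_j,\qquad
J_{ij}\sim\mathcal N\Big(\frac{4\beta}{|i-j|^\alpha},\frac{4}{|i-j|^\alpha}\Big),
\end{equation}
with $\sigma_i=\pm1$ for $i\in\mathbb Z$ and independent $J_{ij}$.
To include a magnetic field without leaving the Nishimori line, we use the Gibbs weight $\exp(-\beta H+\sum_ih_i\sigma_i)$ with independent $h_i\sim\mathcal N(h,h)$, where $h\ge0$.
We write $\E$ for the disorder average and $\sigma_A=\prod_{i\in A}\sigma_i$.

By the Griffiths inequality on the Nishimori line~\cite{MNC}, $\E\av{\sigma_A}$ is nonnegative and nondecreasing in $\beta$ and $h$. It increases with the volume under free boundary conditions and decreases under plus boundary conditions.
The two infinite-volume limits, denoted by $\E\av{\cdot}^{f}_{\beta,h}$ and $\E\av{\cdot}^{+}_{\beta,h}$, are translation invariant.
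With $S_L=\sum_{i=1}^L\sigma_i$, define
\begin{equation}
m^2(\beta)=\lim_{L\to\infty}L^{-2}\E\av{S_L^2}^f_{\beta,0},\qquad
\beta_c=\inf\{\beta:m^2(\beta)>0\}.
\end{equation}
The limit exists by subadditivity of the $L^2$ norm, and $\beta_c>0$ by Theorem~3 of Ref.~\cite{OO}.
We also set
\begin{equation}
M^{f}(\beta,h)=\E\av{\sigma_0}^{f}_{\beta,h}\le M^{+}(\beta,h)=\E\av{\sigma_0}^{+}_{\beta,h},\qquad
\chi_L=\sum_{|i|\le L}\E\av{\sigma_0\sigma_i}^f_{\beta_c,0}.
\end{equation}

Our first theorem is the input for the other two.
\begin{theorem}\label{th1}
Let $1<\alpha<2$. Then $\beta_c<\infty$, and there is a constant $C$ such that
\begin{equation}
\E\av{|S_L|}^f_{\beta_c,0}\le CL^{\alpha/2}\qquad\text{for all }L\ge1 .
\end{equation}
\end{theorem}

This bound does not exclude a first-order transition, at which the free state would be disordered and the plus state ordered. The next theorem does.
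\begin{theorem}\label{th2}
Let $3/2<\alpha<2$ and $\kappa=\min\{\alpha-3/2,\,2-\alpha\}$. For every $0<\epsilon<\kappa/\alpha$ there is a constant $C$ such that, for all $\beta>0$, $h\ge0$ and $L\ge1$,
\begin{align}
M^+(\beta,h)&\le C\big[(\beta-\beta_c)_+^{\kappa-\epsilon}+h^{\kappa/\alpha-\epsilon}\big],\\
m^2(\beta)&\le C(\beta-\beta_c)_+^{2\kappa-\epsilon},\\
\E\av{S_L^2}^+_{\beta_c,0}&\le CL^{2-\kappa+\epsilon}.
\end{align}
In particular, $M^+(\beta_c,0)=0$ and the transition is continuous.
\end{theorem}

For $\alpha\ge7/4$ we have $\kappa=2-\alpha$, and the exponents of $h$ and $L$ above are optimal.
\begin{theorem}\label{th3}
Let $7/4\le\alpha<2$. Then, for $M=M^f$ and for $M=M^+$,
\begin{gather}
\limsup_{L\to\infty}\frac{\log\E\av{|S_L|}^f_{\beta_c,0}}{\log L}=\frac\alpha2,\qquad
\limsup_{L\to\infty}\frac{\log\chi_L}{\log L}=\alpha-1,\\
\liminf_{h\downarrow0}\frac{\log M(\beta_c,h)}{\log h}=\frac{2-\alpha}{\alpha}.
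\end{gather}
\end{theorem}

Summation over dyadic scales gives the following consequence.
\begin{corollary}
Let $7/4\le\alpha<2$. The series $\sum_{r\ge1}r^{-u}\,\E\av{\sigma_0\sigma_r}^f_{\beta_c,0}$ converges for $u>\alpha-1$ and diverges for $u<\alpha-1$.
If $\E\av{\sigma_0\sigma_r}^f_{\beta_c,0}=r^{1-\eta+o(1)}$, then $\eta=3-\alpha$. If $M(\beta_c,h)=h^{1/\delta+o(1)}$, then $\delta=\alpha/(2-\alpha)$.
\end{corollary}
Thus $\delta\ge7$ in this range, whereas the Sherrington--Kirkpatrick model on the Nishimori line has $\delta=2$.

\section{Proof of Theorem \ref{th1}}

\subsection{Notation}
We use the Bayesian form of the gauge transformation~\cite{Nishimori,Iba}.
A \emph{system} is a family $x=(x_e)$ of nonnegative numbers indexed by sets $e\subset\mathbb Z$ with $|e|\le2$.
Its Gibbs weight is $\exp\sum_e\tilde J_e\sigma_e$, with independent $\tilde J_e\sim\mathcal N(x_e,x_e)$.
Our model is the system $x_{ij}=\lambda|i-j|^{-\alpha}$, $x_i=h$, where $\lambda=4\beta^2$. We put $\lambda_c=4\beta_c^2$.
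The entry $x_\emptyset$ does not affect the Gibbs measure, so we ignore it when comparing or subtracting systems.

Let $\sigma^*$ be a uniformly random configuration, and let $Z_e$ be independent standard Gaussians.
The \emph{data} of $x$ are $Y_e=\sqrt{x_e}\,\sigma^*_e+Z_e$.
From now on $\av{\cdot}_x$ denotes the conditional law of $\sigma^*$ given the data, which is the Gibbs measure after the gauge transformation by $\sigma^*$.
Plus boundary conditions correspond to revealing $\sigma^*$ outside the volume, and adding two systems corresponds to taking independent data from both.
Given the data, $\sigma^*$ is distributed as one more replica.
Hence the overlaps $q_i=\sigma_i^1\sigma_i^2$ of two replicas have the same averaged law as the products $\sigma_i\sigma_i^*$, and as the spins of the original model.
With $\av{F;G}=\av{FG}-\av F\av G$, one has~\cite{MNC}
\begin{equation}\label{deriv}
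\E\av{q_A}_x=\E\av{\sigma_A}_x^2,\qquad
\frac{\partial}{\partial x_e}\E\av{q_A}_x=\E\av{\sigma_A;\sigma_e}_x^2 .
\end{equation}
Revealing spins also increases $\E\av{q_A}_x$, by Jensen's inequality.

Write $\|F\|_{p,x}=(\E\av{|F|^p}_x)^{1/p}$. Expanding $F^p$, we obtain a fact that will be used throughout.
\begin{quote}
(M) Let $F$ be a combination of the $q_A$ with nonnegative coefficients. Then $\E\av F_x$, and $\|F\|_{p,x}$ for even $p$, are nondecreasing in $x$ and in each coefficient.
\end{quote}
Set $Q_B=\sum_{i\in B}q_i$ and $Q_L=Q_{\{1,\dots,L\}}$.
For a system $K$ with $\sum_eK_e<\infty$, set $X_K=\sum_eK_eq_e$.
For example, $kQ_B^2=X_K$ with $K_{ij}=2k$ on $B$ and $K_\emptyset=k|B|$.

All computations below take place in a finite volume. Observations of the same product of unrevealed spins can be merged, so all vectors may be taken finite-dimensional.
The resulting inequalities for overlaps pass to the infinite-volume limit, because each $X_K$ is a uniformly convergent series of local functions.

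Given the data of $x$, the data $Y$ of an additional system $K$ have density $e^{\cL(K|x)}$ with respect to the standard Gaussian measure, where
\begin{equation}
\cL(K|x)=\log\Big\langle\exp\sum_e\big(\sqrt{K_e}\,Y_e\sigma_e-K_e/2\big)\Big\rangle_x .
\end{equation}
Adding two systems $K$ and $z$ in either order gives
\begin{equation}\label{chain}
\cL(K|x+z)=\cL(K|x)+\cL(z|x+K)-\cL(z|x).
\end{equation}
Gaussian integration by parts gives $\E\cL(K|x)=\frac12\int_0^1\E\av{X_K}_{x+uK}\,du$, and therefore
\begin{equation}\label{KL}
0\le\tfrac12\E\av{X_K}_x\le\E\cL(K|x)\le\tfrac12\E\av{X_K}_{x+K}.
\end{equation}

\subsection{Proof}
Part (ii) of the next lemma is a quantitative analogue of Talagrand's positivity principle~\cite{Talagrand}. The other parts will be needed later.
\begin{lemma}\label{lemLR}
Let $\cL=\cL(K|x)$ and let $p$ be even. There is a constant $C_p$, depending only on $p$, such that the following hold.
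\begin{enumerate}
\item[(i)] $\E e^{-\cL}=1$. Hence $\E\cL_-\le1$ and $\|\cL_-\|_p\le C_p$.
\item[(ii)] If $K\le x$, then $\E\av{e^{-X_K/2}}_x\le1$.
\item[(iii)] $\|\cL_+\|_p\le\|X_K\|_{p,x+K}+C_p$.
\item[(iv)] $\av{X_K^p}_x^{1/2}\le C_p\big(1+\E[\cL_+^{p/2}\mid\text{data of }x]\big)$. Hence $\|X_K\|_{p,x}\le C_p(1+\|\cL_+\|_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th1}]
We use a doubling recursion in the manner of Refs.~\cite{Dyson,H22}.
Work in the free state with $h=0$, and put $f(L)=\E\av{|Q_L|}/L$.
Let $B$ and $B'$ be adjacent intervals of length $L$. All couplings $x_{ij}$ between them are at least $k=\lambda(2L)^{-\alpha}$.
By Lemma~\ref{lemLR}(ii), the probability that $kQ_BQ_{B'}<-y$ is at most $e^{-y/2}$, so $\E\av{(Q_BQ_{B'})_-}\le2/k$.
Since
\[
|Q_B|+|Q_{B'}|-|Q_B+Q_{B'}|\le2\sqrt{(Q_BQ_{B'})_-},
\]
we get $f(2L)\ge f(L)-C\lambda^{-1/2}L^{\alpha/2-1}$. The errors are summable over dyadic scales, and thus
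\begin{equation}\label{runaway}
f(L)\le\sqrt{m^2(\beta)}+C\lambda^{-1/2}L^{\alpha/2-1}.
\end{equation}
As $f(1)=1$, it follows that $m^2>0$ for large $\lambda$.

For $\beta<\beta_c$, the first term on the right of Eq.~\eqref{runaway} vanishes.
Each free correlation $\E\av{q_A}$ is a supremum of continuous nondecreasing functions of $\beta$, so it is left-continuous.
The function $|Q_L|$ is a finite linear combination of the $q_A$, and we may therefore let $\beta\uparrow\beta_c$.
\end{proof}

\subsection{Proof of Lemma \ref{lemLR}}
Part (i) holds because $e^{\cL}$ is a positive probability density.
Define $\cL^0$ as $\cL$, with $Y_e$ replaced by its noise $Z_e$. Then $\E e^{\cL^0}=1$ and
\begin{equation}
e^{\cL^0-\cL}=\Big\langle\exp\Big(-\sum_eK_e\sigma_e^*\sigma_e\Big)\Big\rangle_{x+K}.
\end{equation}
The Jensen and Cauchy--Schwarz inequalities give $\E\av{e^{-X_K/2}}_{x+K}\le\E e^{(\cL^0-\cL)/2}\le1$. This is (ii), after renaming $x+K$ as $x$.
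Jensen's inequality also gives $\cL\le\cL^0+\av{\sum_eK_e\sigma^*_e\sigma_e}_{x+K}$, which implies (iii).

Part (iv) is a Gaussian level-$p$ inequality (compare Ref.~\cite{OD}).
Condition on the data of $x$, and let $\theta=(\sqrt{K_e}\,\sigma_e)_e$. Then $\av{X_K^p}_x=|\av{\theta^{\otimes p}}_x|^2$, and we may assume that this is nonzero.
Let $P$ be the Wick (Hermite) polynomial of degree $p$ whose coefficient tensor is the unit tensor in the direction of $\av{\theta^{\otimes p}}_x$.
Then $\E P(Y)=\av{X_K^p}_x^{1/2}$ and $\E P(Z)^2=p!$.
Hypercontractivity~\cite{Janson} states that $\|P(Z)\|_k\le(k-1)^{p/2}\|P(Z)\|_2$ for $k\ge2$. So there is a constant $c_p$ with
\[
\E\big[|P(Z)|\exp\big((|P(Z)|/c_p)^{2/p}\big)\big]\le c_p .
\]
At each value of $Y$, either $|P|\le c_p\cL_+^{p/2}$, or the density $e^{\cL}$ is at most $\exp((|P|/c_p)^{2/p})$.
Hence $\E|P(Y)|\le c_p\E\cL_+^{p/2}+c_p$, which proves (iv).

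\section{Proof of Theorem \ref{th2}}

\subsection{Sketch of proof}
Put $s=\alpha-1\in(1/2,1)$.
Suppose that a weak perturbation can produce a state of magnetization $\mu\gg L^{(s-1)/2}$ on the scale $L$.
Isolating a box of length $L$ costs this state a free energy of order $L^{1-s}\mu^2$.
Changing the couplings of a shorter range $r$ in the box by a fraction $g$ shifts its free energy by about $gLr^{-s}\mu^2$, which dominates when $g\gg(r/L)^s$.
On the other hand, the box consists of $L/r$ blocks, and such a change should be statistically undetectable when $g\ll(r/L)^{1/2}$.
For $s>1/2$, both conditions can be met. The state would then be visible without any perturbation, contradicting Theorem~\ref{th1}.

Lemma~\ref{lemCut} bounds the cost of isolating a box. Lemma~\ref{lemMom} shows that overlaps are not dominated by rare events. Lemma~\ref{lemSmooth} quantifies undetectability, and Lemma~\ref{lemRound} combines these estimates.

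\subsection{Proof}
Until the end of Section~V, the numbers $d,r,\ell,L,R,n$ are powers of two unless stated otherwise, and sums over $d$ run over powers of two.
Systems have plus boundary conditions unless they are marked as free.

Fix $t\in(1/2,s)$ and a nonincreasing sequence $\lambda_\ell\in[\lambda_c,\lambda_c+1]$.
Constants $C$ may depend on $s$, $t$ and $p$, but not on the scales or on this sequence.
Define perturbed systems $x^\ell$ by
\begin{equation}\label{xl}
x^\ell_{ij}=\lambda_\ell|i-j|^{-1-s}+\max\{|i-j|,2\ell\}^{-1-t},\qquad x^\ell_i=\ell^{-(1+t)/2}.
\end{equation}
We call the two terms of $x_{ij}^\ell$ the \emph{original} and the \emph{added} couplings.
The systems decrease with $\ell$. More precisely, Eq.~\eqref{xl} shows that for $2r\le L$,
\begin{equation}\label{room}
x^L_{ij}+\tfrac1{16}r^{-1-t}\mathbf 1_{|i-j|\le r}+\tfrac1{16}L^{-1-t}\mathbf 1_{|i-j|\le L}\le x^r_{ij}.
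\end{equation}
For $p=1$ or $p$ even, let
\begin{equation}
N_p(\ell)=\ell^{-1-t}\|Q_\ell^2\|_{p,x^\ell},\qquad
\Sigma_p(\ell)=\sum_{d\le\ell}d^{\,t-s}N_p(d).
\end{equation}
Note that $\ell^{-t}\le N_1(\ell)\le N_p(\ell)\le\ell^{1-t}$, and that $N_p$ increases with $p$.
If $x\le x^r$ and a set $A$ is covered by $k$ intervals of length $r$, then (M) and Minkowski's inequality give
\begin{equation}\label{cover}
\|Q_A\|_{2p,x}\le k\,r^{(1+t)/2}N_p(r)^{1/2}.
\end{equation}

\begin{lemma}\label{lemCut}
Let $p$ be even, let $R\le r\le\ell\le L$, and let $b$ be an interval of length $\ell$.
Let $\partial_R(b)$ consist of the original couplings of $x^L$ of length at least $R$ that have exactly one end in $b$.
Let $\cA(b)$ consist of the added couplings of $x^L$ that have at least one end in $b$.
For every $x\le x^r$,
\begin{align}
\|X_{\partial_R(b)}\|_{p,x}&\le C\sum_{R\le d\le r}d^{\,t-s}N_p(d)+Cr^{t-s}(\ell/r)^{1-s}N_p(r),\\
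\|X_{\cA(b)}\|_{p,x}&\le C(\ell/r)(r/L)^tN_p(r).
\end{align}
\end{lemma}

\begin{lemma}\label{lemMom}
Let $p\ge1/(1-s)$ be even and let $n\ge2$. Then
\begin{equation}
N_p(n^2r)\le Cn^{2-2t}\Big[N_1(r)+n^{-t}N_p(r)+n^{-1}\big(1+\Sigma_p(r)\big)\Big].
\end{equation}
\end{lemma}

By Eq.~\eqref{deriv}, the derivative of $\E\av{X_T}_x$ in the direction $K$ is
\[
\cD_x(K,T)=\sum_{e,e'}K_eT_{e'}\,\E\av{\sigma_e;\sigma_{e'}}_x^2 .
\]
\begin{lemma}\label{lemSmooth}
For any systems with $K\le x$,
\begin{equation}
\cD_x(K,T)\le3\big(\E\av{X_K}_{x+K+T}\big)^{1/2}\big(1+\|X_T\|_{2,x}\big).
\end{equation}
\end{lemma}
A direct use of the Gaussian law of the couplings, in the spirit of Ref.~\cite{CCFS}, would produce the factor $(\sum_eK_e)^{1/2}$.
Lemma~\ref{lemSmooth} weights each coupling by its correlation, and this gain is what leads to exact exponents.

\begin{lemma}\label{lemRound}
Let $\lambda_\ell=\lambda_c+\ell^{-\zeta}$ with $\zeta>1/2$, and let $V(r)=r^{-1-s}\E\av{S_r^2}^f_{\beta_c,0}$.
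For large $L$, all $r\le L/2$ and all $0<g\le1$,
\begin{multline}
N_1(L)\le Cr^{s-1}L^{1-t}V(r)\\
+C\Big[\frac{r^s}{gL^t}+g\sqrt{\frac LrN_1(r)}+L^{1/2-\zeta}\Big]\big(1+N_2(L)+\Sigma_2(L)\big).
\end{multline}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th2}]
Take $\lambda_\ell$ as in Lemma~\ref{lemRound}, and introduce the exponents
\begin{gather*}
a_p=\limsup_{t\uparrow s}\,\limsup_{L\to\infty}\frac{\log N_p(L)}{\log L},\qquad
a=\max\{a_1,\,0,\,1-3s/2\},\\
v=\limsup_{L\to\infty}\frac{\log V(L)}{\log L},\qquad
w=\limsup_{L\to\infty}\frac{\log\E\av{|S_L|}^f_{\beta_c,0}}{\log L}-\frac\alpha2 .
\end{gather*}
Theorem~\ref{th1} gives $w\le0$.
In the estimates below we first let $L\to\infty$ and then $t\uparrow s$, so the dependence of the constants on $t$ is harmless.

First, we claim that $a_p\le a$ for all even $p$. It suffices to consider large $p$.
If $a_p>a$, then Lemma~\ref{lemMom} with $n^2$ of order $L^\rho$, $0<\rho<1$, gives
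\[
a_p\le\rho(1-s)+\max\{(1-\rho)a_1,\ (1-\rho)a_p-\rho s/2\}.
\]
Since $a_p>a_1$ and $a_p>1-3s/2$, the right side is smaller than $a_p$ for small $\rho$. This proves the claim.

Next, H\"older's inequality in the free critical state gives
\[
\E\av{Q_r^2}\le\big(\E\av{|Q_r|}\big)^{\frac{2p-2}{2p-1}}\big(\E\av{Q_r^{2p}}\big)^{\frac1{2p-1}},
\]
and $\E\av{Q_r^{2p}}\le(r^{1+t}N_p(r))^p$ by (M). Taking exponents and letting $p\to\infty$, we find
\begin{equation}\label{vbound}
v\le w+a/2\le a/2 .
\end{equation}

Now apply Lemma~\ref{lemRound} with $r$ of order $L^{1-\rho}$ and $g=L^{-[2\rho s+\rho+(1-\rho)a]/4}$.
For every $0<\rho<1$, this yields
\begin{equation}\label{master}
a_1\le\max\Big\{\rho(1-s)+(1-\rho)v,\ \ a-\frac{\rho(2s-1+a)-a}{4},\ \ a+\frac12-\zeta\Big\}.
\end{equation}
Suppose that $a>(3/2-2s)_+$. Then $a=a_1$, because $1-3s/2\le(3/2-2s)_+$.
At $\rho_0=a/(2s-1+a)$, Eq.~\eqref{vbound} bounds the first entry of the maximum by
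\[
\frac{a}{2(2s-1+a)}<a .
\]
For $\rho$ slightly above $\rho_0$, all three entries are therefore smaller than $a$, a contradiction. We conclude that
\begin{equation}\label{abound}
a\le(3/2-2s)_+=1-s-\kappa .
\end{equation}

Given $\epsilon'>0$, choose $t$ close enough to $s$.
If $\lambda\le\lambda_c+L^{-\zeta}$ and $h\le L^{-\alpha/2}$, then the model is dominated by $x^L$, and Eq.~\eqref{abound} gives
\begin{equation}
L^{-2}\E\av{S_L^2}^+_{\beta,h}\le L^{t-1}N_1(L)\le CL^{-\kappa+\epsilon'}.
\end{equation}
This proves the last bound of the theorem; lengths that are not powers of two are covered by (M).
The left side is at least $M^+(\beta,h)^2$, by translation invariance, and at least $m^2(\beta)$, by subadditivity.
The other two bounds follow by taking the largest admissible $L$ (or $L\to\infty$ if there is no constraint), with $\zeta$ close to $1/2$ and $\epsilon'$ small.
If no $L$ is admissible, they hold trivially for large $C$.
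\end{proof}

\subsection{Proof of Lemma \ref{lemCut}}
Consider the couplings in $\partial_R(b)$ whose length lies in $[d,2d)$.
If $d\le\ell$, each of them lies in one of the two intervals $A,A'$ of length $4d$ centered at the ends of $b$.
Their contribution is then bounded coefficientwise by $Cd^{-1-s}(Q_A^2+Q_{A'}^2)$.
If $d>\ell$, it is bounded coefficientwise by $Cd^{-1-s}Q_bQ_A$, where $A$ is the $2d$-neighborhood of $b$.

We use (M) and Eq.~\eqref{cover}.
For $d\le r$, covering at scale $d$ bounds the norm by $Cd^{\,t-s}N_p(d)$.
For $d>r$, covering at scale $r$ bounds it by $Cd^{-s}\min\{d,\ell\}\,r^{t-1}N_p(r)$, and these terms sum to at most $C\ell^{1-s}r^{t-1}N_p(r)$.
This proves the first estimate.

Similarly, $X_{\cA(b)}$ is bounded coefficientwise by $C\sum_{d\ge L}d^{-1-t}Q_bQ_{A_d}$, where $A_d$ is the $2d$-neighborhood of $b$.
Its norm is at most $C\ell L^{-t}r^{t-1}N_p(r)$.

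\subsection{Proof of Lemma \ref{lemMom}}
Put $\ell=nr$ and $L=n\ell$.
Divide an interval $B$ of length $L$ into $n$ blocks $b$ of length $\ell$, and divide these into blocks $c$ of length $r$.
Define $K$ by $X_K=\frac1{32}r^{-1-t}\sum_cQ_c^2$, and let $K^b$ be its part in $b$.
By Eq.~\eqref{room}, $x^L+K\le x^r$.
Since $\sum_cQ_c^2\ge(r/L)Q_B^2$, Lemma~\ref{lemLR}(iv) gives
\begin{equation}\label{momstart}
n^{2t}N_p(L)\le32\|X_K\|_{p,x^L}\le C\big(1+\|\cL(K|x^L)_+\|_p\big).
\end{equation}

Write $x^L=y+z$, where $z$ contains the couplings that have exactly one end in some block $b$.
In $y$, each block is independent of everything else. Equation~\eqref{chain} thus becomes
\begin{equation}
\cL(K|x^L)=\sum_b\cL(K^b|y)+\cL(z|y+K)-\cL(z|y),
\end{equation}
and the terms of the sum are independent.

The last term is controlled by Lemma~\ref{lemLR}(i). For the middle term, Lemmas~\ref{lemLR}(iii) and~\ref{lemCut} give
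\[
\|\cL(z|y+K)_+\|_p\le C+Cn\big[\Sigma_p(r)+n^{1-t}N_p(r)\big].
\]
For $\xi_b=\cL(K^b|y)_+$, Eq.~\eqref{KL} and Lemma~\ref{lemLR}(i),(iii) give
\[
\E\xi_b\le nN_1(r)+1,\qquad\|\xi_b\|_p\le nN_p(r)+C .
\]
Rosenthal's inequality for independent nonnegative variables~\cite{Rosenthal} states that
\[
\Big\|\sum_b\xi_b\Big\|_p\le C_p\Big[\sum_b\E\xi_b+\Big(\sum_b\E\xi_b^p\Big)^{1/p}\Big].
\]
Its right side is at most $C[n^2N_1(r)+n^{1+1/p}N_p(r)+n]$.
Inserting these bounds into Eq.~\eqref{momstart} and using $1/p\le1-t$ proves the lemma.

\subsection{Proof of Lemma \ref{lemSmooth}}
We integrate by parts in half of the noise, in the spirit of the reverse Poincar\'e inequality for the Ornstein--Uhlenbeck semigroup~\cite{BGL}.

Let $\theta=(\sqrt{K_e}\,\sigma_e^*)_e$ and $\phi=(\sqrt{T_e}\,\sigma_e^*)_e$.
The data of $x$ consist of the data of $x-K$ and of $Y=\theta+Z'+Z''$, where $Z'$ and $Z''$ are independent centered Gaussian vectors with covariance $I/2$.
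Let $\tilde Y=\phi+\tilde Z$ be fresh data for $T$.
Given the data of $x$, let $\bar\phi$ be the conditional mean of $\phi$, and let $\Gamma$ be the conditional covariance matrix of $\theta$ and $\phi$.
Define
\[
\Phi=\bar\phi\cdot\tilde Y-|\bar\phi|^2/2 .
\]
Since $\nabla_Y\bar\phi=\Gamma$, we have $\nabla_Y\Phi=\Gamma(\tilde Y-\bar\phi)$. Consequently
\begin{equation}
\E[\theta\cdot\nabla_Y\Phi]=\E[\theta\cdot\Gamma(\phi-\bar\phi)]=\E\sum_{e,e'}\Gamma_{ee'}^2=\cD_x(K,T).
\end{equation}

Let $\bar\theta$ be the conditional mean of $\theta$ given the data of $x-K$, the vector $\theta+Z'$, and $\tilde Y$.
Together these form the data of $x+K+T$, so $\E|\bar\theta|^2=\E\av{X_K}_{x+K+T}$.
The gradient $\nabla_Y\Phi$ is a function of these data and of the independent vector $Z''$. We may therefore replace $\theta$ by $\bar\theta$ and integrate by parts in $Z''$:
\begin{equation}
\cD_x(K,T)=\E[\bar\theta\cdot\nabla_Y\Phi]=2\E[(\bar\theta\cdot Z'')\Phi]\le\big(2\E|\bar\theta|^2\big)^{1/2}\|\Phi\|_2 .
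\end{equation}
Finally, $\bar\phi\cdot\phi$ and $|\bar\phi|^2$ are both conditional means of a variable distributed as $X_T$, and $\E(\bar\phi\cdot\tilde Z)^2=\E\av{X_T}_x$.
Hence $\|\Phi\|_2\le\frac32\|X_T\|_{2,x}+\|X_T\|_{2,x}^{1/2}$, and the lemma follows.

\subsection{Proof of Lemma \ref{lemRound}}
Divide an interval $B$ of length $L$ into blocks $c$ of length $r$. With $c_0=\min\{\lambda_c/8,1/32\}$, define three systems in $B$ by
\[
X_T=\tfrac1{32}L^{-1-t}Q_B^2,\qquad
X_K=c_0r^{-1-s}\sum_cQ_c^2,\qquad
G_{ij}=\tfrac14\lambda_c|i-j|^{-1-s}.
\]
Then $K\le G$. Let $\gamma=4L^{-\zeta}/\lambda_c$, which is at most $1$ for large $L$, and set
\[
x(u)=x^L-u(\gamma G+gK),\qquad0\le u\le1 .
\]
We have $K\le G\le x(u)\le x^L$, and $x(u)+K+T\le x^r$ by Eq.~\eqref{room}.

We first compare $x^L$ with $x'=x(1)$.
The bound $\E\av{X_G}\le\sum_eG_e\le CL$ holds in any system.
Moreover, $\E\av{X_K}_{x^r}\le(L/r)N_1(r)$ and $\|X_T\|_{2,x(u)}\le N_2(L)$.
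Applying Lemma~\ref{lemSmooth} to $G$ and to $K$, and integrating over $u$, we obtain
\begin{equation}\label{round1}
\frac{N_1(L)}{32}\le\E\av{X_T}_{x'}+C\Big[L^{1/2-\zeta}+g\sqrt{\frac LrN_1(r)}\Big]\big(1+N_2(L)\big).
\end{equation}

We next compare $x'$ with an isolated box.
Let $z$ consist of $\partial_1(B)$, $\cA(B)$ and the fields of $x^L$ in $B$, and let $y=x^L-\gamma G-z$.
In $y$, the interval $B$ carries the critical model with free boundary conditions and zero field, and $x'=y-gK+z$.
Equation~\eqref{chain} gives
\[
\cL(gK|x')=\cL(gK|y-gK)+\cL(z|y)-\cL(z|y-gK).
\]
Taking expectations and applying Eq.~\eqref{KL} to each term, we get
\begin{equation}\label{round2}
g\,\E\av{X_K}_{x'}\le g\,\E\av{X_K}_y+\E\av{X_z}_{x^L}.
\end{equation}
The three terms satisfy
\begin{gather*}
\E\av{X_K}_{x'}\ge32c_0r^{-s}L^t\,\E\av{X_T}_{x'},\qquad
\E\av{X_K}_y\le c_0(L/r)V(r),\\
\E\av{X_z}_{x^L}\le C\big(1+N_2(L)+\Sigma_2(L)\big).
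\end{gather*}
The first bound uses $\sum_cQ_c^2\ge(r/L)Q_B^2$, and the second uses (M).
The third follows from Lemma~\ref{lemCut} with all three scales equal to $L$, together with Eq.~\eqref{cover} for the fields.
Combining Eqs.~\eqref{round1} and~\eqref{round2} proves the lemma.

\section{Proof of Theorem \ref{th3}}

\subsection{Sketch of proof}
If $N_1$ is bounded for some $t<s$, then the original couplings of long range have little effect on a block.
The remaining short couplings at the ends of the block cannot fix its orientation, because the critical plus state is symmetric under a global spin flip.
Different blocks are therefore almost uncorrelated, and the bound on $N_1$ reproduces itself at larger scales.
This induction is stable under a small increase of $\lambda$, so it cannot hold at $\lambda_c$.

\subsection{Proof}
\begin{lemma}\label{lemOdd}
If $M^+(\beta_c,0)=0$, then $\E\av{\sigma_A}^+_{\beta_c,0}=0$ whenever $|A|$ is odd.
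\end{lemma}
\begin{lemma}\label{lemCrit}
Let $2/3<t<s<1$ and $\lambda_\ell\equiv\lambda_c$. Then $\sup_LN_1(L)=\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th3}]
Here $s\ge3/4$, so Eq.~\eqref{abound} gives $a=0$.
Suppose that $w<0$. Then $v<0$ by Eq.~\eqref{vbound}, and Eq.~\eqref{master} with small $\rho$ gives $a_1<0$.
Thus $N_1$ is bounded for some $t\in(2/3,s)$. By (M), it remains bounded when $\lambda_\ell$ is replaced by $\lambda_c$. This contradicts Lemma~\ref{lemCrit}.
Hence $w=0$, which together with Theorem~\ref{th1} proves the first identity.

In the free critical state, nonnegativity of the correlations gives
\[
\big(\E\av{|S_L|}\big)^2\le\E\av{S_L^2}\le L\chi_L\le\E\av{S_{2L}^2}.
\]
The second identity follows from the first and from Theorem~\ref{th2}.

For the third identity, Theorem~\ref{th2} shows that the lower limit is at least $(2-\alpha)/\alpha$ for both magnetizations.
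Suppose that $M^f(\beta_c,h)\le h^u$ for all small $h$, with some $u>(2-\alpha)/\alpha$.
Let $x$ be the free critical system, and let $K$ be the field $h$ on $\{1,\dots,L\}$, so that $X_K=hQ_L$.
Lemma~\ref{lemLR}(i),(iv) with $p=2$, and Eq.~\eqref{KL}, give
\[
h\,\E\av{|Q_L|}_x\le C\big(1+\E\cL(K|x)\big)\le C\big(1+hLM^f(\beta_c,h)\big).
\]
The choice $h=L^{-1/(1+u)}$ yields $\E\av{|Q_L|}_x\le CL^{1/(1+u)}$.
Since $1/(1+u)<\alpha/2$, this contradicts $w=0$.
The lower limit for $M^f$ therefore equals $(2-\alpha)/\alpha$. So does that for $M^+$, because $M^+\ge M^f$.
\end{proof}

\subsection{Proof of Lemma \ref{lemOdd}}
Let $W=A\cup\{0\}$.
Consider the conditional law of $\sigma^*|_W$, given $\sigma^*$ outside $[-k,k]$ and all data except those of the pairs inside $W$.
As $k\to\infty$, it converges almost surely to a random law $\pi$, by the backward martingale theorem.
For $\xi\in\{\pm1\}^W$, put
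\[
\psi(\xi)=\exp\sum_{\{i,j\}\subset W}\big(\sqrt{x_{ij}}\,Y_{ij}\xi_i\xi_j-x_{ij}/2\big).
\]
Restoring the omitted data and using dominated convergence, we obtain for every $A'\subset W$
\begin{equation}\label{oddformula}
\E\av{\sigma_{A'}}^+_{\beta_c,0}=\E_0\frac{\big(\sum_\xi\pi(\xi)\xi_{A'}\psi(\xi)\big)^2}{\sum_\xi\pi(\xi)\psi(\xi)} .
\end{equation}
Under $\E_0$, the $Y_{ij}$ inside $W$ are standard Gaussians independent of $\pi$.

By assumption, Eq.~\eqref{oddformula} vanishes for $A'=\{0\}$. So, almost surely, $\sum_\xi\pi(\xi)\xi_0\psi(\xi)=0$ for almost every value of these $Y_{ij}$.
Different pairs $\{\xi,-\xi\}$ give different exponential functions $\psi(\xi)$ of the $Y_{ij}$, and these functions are linearly independent.
Hence $\pi(\xi)=\pi(-\xi)$ for all $\xi$, and Eq.~\eqref{oddformula} vanishes for $A'=A$.

\subsection{Proof of Lemma \ref{lemCrit}}
Assume that $N_1\le N_*$ at all scales when $\lambda_\ell\equiv\lambda_c$, with $N_*\ge1$.
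We will show that $N_1\le2N_*$ at all scales when $\lambda_\ell\equiv\lambda$, for some $\lambda>\lambda_c$.
This implies $m^2\le\lim_L2N_*L^{t-1}=0$ at $\lambda$, contradicting the definition of $\lambda_c$.

Let $\lambda_\ell\equiv\lambda\in[\lambda_c,\lambda_c+1]$, and suppose that $N_1\le2N_*$ at all scales up to $\ell$.
We estimate $N_1(L)$ for $L=n\ell$.
Below, $C'$ denotes constants that depend only on $s$, $t$ and $N_*$.

\emph{Step 1: higher moments.}
Fix an even $p\ge1/(1-s)$ and put $\bar N=\max_{r\le\ell}N_p(r)$.
Since $t<s$, we have $\Sigma_p(r)\le C\bar N$ for $r\le\ell$.
Apply Lemma~\ref{lemMom} with a ratio $n_0$, and use the trivial bound at scales below $n_0^2$. This gives
\[
\bar N\le n_0^2+Cn_0^{2-2t}N_*+C\big(n_0^{2-3t}+n_0^{1-2t}\big)\bar N .
\]
Because $t>2/3$, a large fixed $n_0$ makes the last coefficient at most $1/2$.
Thus $N_2(r)\le\bar N\le C'$ for all $r\le\ell$.

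\emph{Step 2: removing the long couplings.}
Let $b,b'$ be disjoint intervals of length $\ell$, and let $F=\ell^{-1-t}Q_bQ_{b'}$.
Then $\|F\|_{2,x}\le C'$ for every $x\le x^L$.
Let $R\le D$ be integers with $2D\le\ell$.
Let $z$ consist of $\partial_R(b)$, $\cA(b)$ and the fields in $b$, and put $y=x^L-z$.
Lemma~\ref{lemCut} with $r=\ell$, and Eq.~\eqref{cover} for the fields, give $\|X_z\|_{2,x^L}\le C'(R^{t-s}+n^{-t})$.

Expanding the square in Eq.~\eqref{deriv}, with superscripts indicating replicas, we have
\[
\frac{d}{du}\E\av F_{y+uz}=\E\big\langle F^{12}\big(X_z^{12}-2X_z^{13}+X_z^{34}\big)\big\rangle_{y+uz}.
\]
The Cauchy--Schwarz inequality and (M) then yield
\begin{equation}\label{long}
\E\av F_{x^L}\le\E\av F_y+C'\big(R^{t-s}+n^{-t}\big).
\end{equation}

\emph{Step 3: removing the short couplings.}
For $k=1,2$, let $W_k\subset U_k$ be the intervals of lengths $2R$ and $2D$ centered at the $k$th end of $b$.
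The sets $U_1$ and $U_2$ are disjoint. Put $W=W_1\cup W_2$ and $U=U_1\cup U_2$.
In $y$, the block $b$ has no field, and it is linked to its complement only by pairs inside $W$.

Let $\mu$ be the Gibbs measure of $y$, and let $\mu^0$ be the Gibbs measure without these links.
Then $\mu^0$ is a product of measures on $b$ and on its complement, and it is invariant under the flip $\Theta$ of all spins in $b$.
Write $\omega$ for a configuration outside $U$ and $\xi$ for a configuration in $W$. Define
\[
\Delta=\E\sum_\omega|\mu(\omega)-\mu(\Theta\omega)| .
\]
Let $F'=\ell^{-1-t}Q_{b\setminus U}Q_{b'\setminus U}$. Since $|U|=4D$, we have $\E\av{|F-F'|}_y\le C'D\ell^{-1/2}$.
The function $F'$ depends only on spins outside $U$, and it changes sign when $\Theta$ acts on the first replica.
Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{short}
\E\av{F'}_y=\frac12\E\sum_{\omega^1,\omega^2}\big[\mu(\omega^1)-\mu(\Theta\omega^1)\big]\mu(\omega^2)F'
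\le\sqrt\Delta\,\|F'\|_{2,y}\le C'\sqrt\Delta .
\end{equation}

It remains to bound $\Delta$.
Let $\psi(\xi)=\exp\sum_e(\sqrt{y_e}\,Y_e\xi_e-y_e/2)$, where the sum runs over the links. Then
\[
\mu(\omega)=\frac{\mu^0(\omega)}{\mu^0(\psi)}\sum_\xi\mu^0(\xi|\omega)\psi(\xi).
\]
The denominator is the density of the link data with respect to the standard Gaussian measure, under which each $\psi(\xi)$ has mean one.
Also, $\mu^0(\xi|\Theta\omega)=\mu^0(\Theta\xi|\omega)$. It follows that
\begin{align}
\Delta&\le\E\sum_\omega\mu^0(\omega)\sum_\xi\big|\mu^0(\xi|\omega)-\mu^0(\Theta\xi|\omega)\big|\nonumber\\
&\le2\sum_{\substack{A\subset W\\|A\cap b|\ \mathrm{odd}}}\E\sum_\omega\mu^0(\omega)\big|\mu^0(\sigma_A|\omega)\big|,
\end{align}
where the second line comes from expanding in the functions $\xi_A$.

For each such $A$, the set $A'=A\cap b\cap W_k$ has odd size for some $k$.
The product structure gives $|\mu^0(\sigma_A|\omega)|\le|\mu^0(\sigma_{A\cap b}|\omega)|$.
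We now condition further on all spins outside $U_k$, which fixes the spins of $(A\cap b)\setminus A'$.
By the Jensen inequality and (M), we obtain
\begin{equation}\label{Delta}
\Delta\le2^{4R+1}\max_{k}\ \max_{A'\subset W_k,\ |A'|\ \mathrm{odd}}\big(\E\av{q_{A'}}_{x^L}^{U_k}\big)^{1/2}.
\end{equation}
The superscript denotes the finite volume $U_k$ with plus boundary conditions.
Fix $R$ and $D$. As $L\to\infty$ and $\lambda\to\lambda_c$, these finite-volume correlations converge to those of the unperturbed critical model in $U_k$.
The latter tend to zero as $D\to\infty$, by Theorem~\ref{th2} and Lemma~\ref{lemOdd}.

\emph{Step 4: induction.}
Divide an interval of length $L$ into $n$ blocks of length $\ell$.
The diagonal terms contribute at most $C'n^{-t}$ to $N_1(L)$. Bounding the others by Eqs.~\eqref{long} and~\eqref{short}, we get
\begin{equation}\label{contract}
N_1(n\ell)\le C'n^{1-t}\Big(n^{-t}+R^{t-s}+\sqrt\Delta+D\ell^{-1/2}\Big),
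\end{equation}
where $\Delta$ now stands for the right side of Eq.~\eqref{Delta}.

Recall that $1/2<t<s$. We choose, in this order, $n$, $R$, $D$ and $\ell_0\ge2D$ large, and then $\lambda_1\in(\lambda_c,\lambda_c+1]$ close to $\lambda_c$.
In this way the right side of Eq.~\eqref{contract} becomes at most $N_*$ for all $\ell\ge\ell_0$ and $\lambda\in[\lambda_c,\lambda_1]$.

At a fixed scale, $N_1$ is an infimum over volumes of continuous nondecreasing functions of $\lambda$, so it is right-continuous.
Hence there is $\lambda\in(\lambda_c,\lambda_1]$ for which $N_1\le2N_*$ at the finitely many scales up to $n\ell_0$.
Equation~\eqref{contract} extends this bound to all scales by induction, which completes the proof.

\section{Discussions}

We have shown that the transition on the Nishimori line is continuous for $3/2<\alpha<2$, and we have identified $\eta$ and $\delta$ for $7/4\le\alpha<2$.
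Their values agree with those of long-range percolation~\cite{H25}, although the model is frustrated and the proof uses no cluster representation.

The threshold $\alpha=3/2$ is the Imry--Ma threshold, at which the boundary energy $L^{2-\alpha}$ equals the fluctuation $L^{1/2}$ of the disorder.
For smaller $\alpha$, disorder alone is not expected to exclude a first-order transition. A proof of continuity there will probably need an inequality specific to Ising spins, and Theorem~\ref{th1} is all that we obtain.

We believe that the threshold $7/4$ is technical, and that the same exponents hold for $4/3<\alpha<2$.
The proof loses in two places.
Lemma~\ref{lemSmooth} involves a system whose couplings at scale $r$ have been strengthened, and Eq.~\eqref{vbound} passes from a first moment to a second moment.
If Eq.~\eqref{vbound} could be replaced by $v\le w$, the same calculation would cover $\alpha\ge5/3$.

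Our lower bounds hold along a sequence of scales. We have not shown that the upper and lower limits in Theorem~\ref{th3} are limits.
The reason is that Lemma~\ref{lemCrit} starts from a bound at all scales, whereas in percolation a criterion at a single scale is available.
Finding such a criterion on the Nishimori line, proving that the susceptibility is finite for every $\beta<\beta_c$, and treating non-Gaussian interactions remain open problems.

\end{document}
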